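\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mis}{\mathfrak M}
\newcommand{\sol}{\mathfrak S}
\newcommand{\T}{\mathcal T}
\newcommand{\Lipb}{\mathrm{Lip}_b}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Vanishing discount selection by duality]{Vanishing discount selection for nonpositive local perturbations of periodic Hamiltonians: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Davini's selection theorem for the discounted
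Hamilton--Jacobi equation in $\R^d$ with Hamiltonian $G=H-V$. Here $H$ is
a continuous periodic Hamiltonian, convex and superlinear in the momentum,
and $V\leqslant0$ has compact support. One application of the Hahn--Banach
theorem, in the space of continuous functions vanishing at infinity, turns
the constraints that define the limit into lower barriers for the
discounted solutions. The comparison principle then gives convergence and
the selection formula. The proof uses no optimal trajectories and takes no
limit of measures, so the loss of mass at infinity never has to be analyzed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a continuous Hamiltonian on $\R^d\times\R^d$, periodic in the
first variable, convex and superlinear in the second. We perturb it by a
continuous potential $V\leqslant0$ with compact support, and set $G=H-V$.
This note concerns the behavior, as $\lambda\to0^+$, of the bounded
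viscosity solution $u_G^\lambda$ of
\[
 \lambda u+G(x,Du)=c(G)\qquad\hbox{in $\R^d$,}
\]
where $c(G)$ is the infimum of the levels at which $G$ has a bounded
subsolution.

When $V\equiv0$ the problem lives on the torus, and the solutions
$u_H^\lambda$ converge uniformly to a critical solution $u_H^0$ by the
theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Ni and
Zavidovique \cite{NZ26} have recently shortened the proof on closed
manifolds by averaging along truncated calibrated curves. In the Euclidean
space, Ishii and Siconolfi \cite{IS20} obtained convergence under a
hypothesis that keeps the Aubry set compact. Local perturbations of periodic
Hamiltonians were treated for $d=1$ by Capuzzo Dolcetta and Davini
\cite{CDD23}.

The result we are interested in is due to Davini \cite[Theorem~4.1]{Dav26}
and holds in every dimension. It states that $u_G^\lambda$ converges
locally uniformly, and it identifies the limit with the supremum of a
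family $\sol_-$. This family consists of the bounded critical subsolutions
that have nonpositive integral against each Mather measure of $G$ and, in
the case $c(G)=c(H)$, do not exceed $u_H^0$.

The hard part is the inequality $\liminf_\lambda u_G^\lambda\geqslant w$
for $w\in\sol_-$. The proof in \cite{Dav26}, the only one we know, starts
from discounted occupation measures of optimal trajectories. These may
lose mass at infinity as $\lambda\to0^+$. Their limits are therefore taken
both in $\R^d$ and on the torus, and the difference of the two limits is
recognized, through an action identity, as a multiple of a periodic Mather
measure. A separate study of trajectories outside a ball provides the
local upper bound on $u_G^\lambda$.\smallskip

We prove the same theorem, under the same hypotheses, by constructing a
barrier. Given $w\in\sol_-$ and $\eps>0$, we look for $\delta>0$ and a
bounded function $\phi$ such that
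\begin{equation}\tag{$*$}\label{eq:star}
 \delta(w-\eps)+G(x,D\phi)\leqslant c(G)\qquad\hbox{in $\R^d$.}
\end{equation}
Once they are found, a convex combination of $w$ and $\phi$ is, up to a
small constant, a subsolution of the discounted equation, and comparison
gives $u_G^\lambda\geqslant w-\eps-O(\lambda)$ on the whole space
(Lemma~\ref{lem:barrier}).

Each of the two constraints on $w$ plays one role in solving
\eqref{eq:star} (Proposition~\ref{prop:duality}). The constraint involving
$u_H^0$ ensures that $\phi=u_H^\delta$ already satisfies \eqref{eq:star}
outside $\supp(V)$ for small $\delta$. The remaining error is thus
compactly supported, which allows us to argue by separation in the space
of continuous functions vanishing at infinity. The dual of this space
consists of finite measures on $\R^d\times\R^d$, with no part at infinity.
If the error cannot be removed, the separating functional is a Mather
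measure of $G$ that violates the other constraint. The same proposition,
applied to a constant function, leads to the local upper bound. No
representation formula, Ma\~n\'e potential, discounted measure or periodic
Mather measure is needed.

Duality has a long history in this subject. It was used to construct
minimizing measures by Gomes \cite{Go08}, by Ishii, Mitake and Tran
\cite{IMT17}, and, in the form of a separation theorem, in \cite{IS20} and
by Davini and Ishii \cite{DI}. In \cite{IMT17,IS20,DI} it yields a measure
for each $\lambda>0$, and one then passes to the limit. Here it is applied
once, at the critical level, and its output is the function $\phi$. Pairs
of subsolution inequalities also appear in the work of Cannarsa, Gaubert,
Mendico and Quincampoix \cite{CGMQ} on the limit of $\lambda u^\lambda$.
The easy half of the theorem, that accumulation points lie below
$\sup\sol_-$, is proved as in \cite{Dav26}, which in turn builds on
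\cite{DFIZ}. We include all the arguments and quote no result of
\cite{Dav26}. The results of that paper on nonnegative potentials are not
considered here.\smallskip

Section~\ref{sec:prelim} fixes the setting and recalls standard facts.
Section~\ref{sec:bounds} contains the comparison arguments, and
Section~\ref{sec:duality} the separation argument. The selection theorem
is stated and proved in Section~\ref{sec:selection}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and assumptions}

We write $\Lipb$ for the space of bounded Lipschitz functions on $\R^d$,
and set $\T:=C^1(\R^d)\cap\Lipb$. The Hamiltonian
$H\in C(\R^d\times\R^d)$ is subject to the following conditions:
\begin{itemize}
\item[(H1)] $H(x,p)$ is convex in $p$;
\item[(H2)] $H(x,p)/|p|\to+\infty$ as $|p|\to+\infty$, uniformly in $x$;
\item[(H3)] $H(x,p)$ is $\Z^d$--periodic in $x$.
\end{itemize}
We fix $V\in C_c(\R^d)$ with $V\leqslant0$ and put $G(x,p):=H(x,p)-V(x)$.
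Thus $G\geqslant H$, with equality for $x\notin\supp(V)$. The letter $F$
stands for either $H$ or $G$. In both cases $F$ is bounded and uniformly
continuous on $\R^d\times\{|p|\leqslant R\}$ for every $R$.

Sub- and supersolutions are continuous and are meant in the viscosity
sense. We use three textbook facts \cite{BCD,Ba94}.
\begin{itemize}
\item[(F1)] For $\lambda\geqslant0$, a Lipschitz function is a subsolution
of $\lambda u+F(x,Du)=a$ exactly when $\lambda u+F(x,Du)\leqslant a$
almost everywhere. For each $a$, the subsolutions of $F(x,Du)=a$ are
equi--Lipschitz. In particular, the minimum of two of them is again a
subsolution.
\item[(F2)] For $\lambda>0$, bounded subsolutions of $\lambda u+F(x,Du)=a$
lie below bounded supersolutions, and there is a unique bounded solution.
It satisfies $\|\lambda u\|_\infty\leqslant\|F(\cdot,0)-a\|_\infty$, so it
is Lipschitz with a constant independent of $\lambda$.
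\item[(F3)] Sub- and supersolutions are stable under locally uniform
convergence of the functions and of the equations.
\end{itemize}

\begin{lemma}\label{lem:smooth}
Let $\phi\in\Lipb$ satisfy $F(x,D\phi)\leqslant g(x)$ almost everywhere,
with $g$ uniformly continuous. For each $\eta>0$ there is $\psi\in\T$ with
$F(x,D\psi)\leqslant g(x)+\eta$ everywhere.
\end{lemma}

\begin{proof}
Take $\psi=\phi*\rho$, where $\rho$ is a mollifier supported in a small
ball about the origin. By Jensen's inequality,
$F(x,D\psi(x))\leqslant\int F(x,D\phi(x-y))\rho(y)\,dy$. If the ball is
small enough, uniform continuity of $F$ and $g$ gives
$F(x,D\phi(x-y))\leqslant g(x)+\eta$ for every $x$ and almost every $y$ in
the ball.
\end{proof}

\subsection{Critical values and discounted equations}

Set
\[
 c(F):=\inf\{a\in\R:\ F(x,Du)=a\hbox{ has a bounded subsolution in $\R^d$}\}.
\]
Since $H\leqslant G$, we have
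$\inf H\leqslant c(H)\leqslant c(G)\leqslant\sup G(\cdot,0)$. We abbreviate
$c:=c(G)$. A (sub)solution of $F(x,Du)=c(F)$ in $\R^d$ is called a
\emph{critical} (sub)solution for $F$. When $F$ is not specified, it is $G$.
For $\lambda>0$, we denote by $u_F^\lambda$ the bounded solution of
\begin{equation}\tag{$\mathrm{HJ}_F^\lambda$}\label{eq:disc}
 \lambda u+F(x,Du)=c(F)\qquad\hbox{in $\R^d$.}
\end{equation}

A bounded subsolution $w$ of $H(x,Du)=a$ yields the periodic subsolution
$\inf_{z\in\Z^d}w(\cdot+z)$, so $c(H)$ is the usual critical value on the
torus. By uniqueness, $u_H^\lambda$ is periodic. According to \cite{DFIZ},
there is a periodic critical solution $u_H^0$ for $H$ such that
\begin{equation}\label{eq:periodic}
 \|u_H^\lambda-u_H^0\|_\infty\to0\qquad\hbox{as $\lambda\to0^+$.}
\end{equation}
This defines the function $u_H^0$ that appears in the theorem. A proof of
\eqref{eq:periodic} in a few lines is given in Remark~\ref{rem:periodic}.

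\subsection{Closed measures and Mather measures}

The Lagrangian $L(x,q):=\sup_p\{\langle p,q\rangle-G(x,p)\}$ is finite and
continuous. For each $R\geqslant0$ there is a constant $C_R$ such that
\begin{equation}\label{eq:Fenchel}
 L(x,q)\geqslant R|q|-C_R,\qquad\hbox{and}\qquad
 G(x,p)=\sup_q\{\langle p,q\rangle-L(x,q)\}.
\end{equation}
A Borel probability measure $\tilde\mu$ on $\R^d\times\R^d$ is
\emph{closed} if
\[
 \int|q|\,d\tilde\mu<+\infty\qquad\hbox{and}\qquad
 \int\langle D\varphi(x),q\rangle\,d\tilde\mu=0
 \quad\hbox{for all $\varphi\in\T$.}
\]
It is a \emph{Mather measure} if in addition $\int(L+c)\,d\tilde\mu=0$. We
write $\mu$ for the $x$--marginal of $\tilde\mu$, and $\Mis(G)$ for the
set, possibly empty, of the $x$--marginals of Mather measures.

\begin{lemma}\label{lem:action}
\begin{itemize}
\item[(i)] $\int(L+c)\,d\tilde\mu\geqslant0$ for every closed $\tilde\mu$.
\item[(ii)] $\int u_G^\lambda\,d\mu\leqslant0$ for every $\mu\in\Mis(G)$
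and $\lambda>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\phi,f\in\Lipb$ satisfy $G(x,D\phi)\leqslant c-f$ almost
everywhere. Lemma~\ref{lem:smooth} and \eqref{eq:Fenchel} give, for each
$\eta>0$, a function $\psi\in\T$ with
$\langle D\psi(x),q\rangle\leqslant L(x,q)+c-f(x)+\eta$. Integrating
against a closed $\tilde\mu$ and letting $\eta\to0$, we get
$\int f\,d\mu\leqslant\int(L+c)\,d\tilde\mu$. By the definition of $c$, we
may take for $f$ any negative constant, which proves (i). For (ii), take
$\phi=u_G^\lambda$ and $f=\lambda u_G^\lambda$.
\end{proof}

\section{Bounds for the discounted solutions}\label{sec:bounds}

We begin with two bounds that follow directly from comparison. The
subsolution needed for the first one is obtained by truncation, in the
spirit of \cite[Section~2]{IS20} and \cite[Proposition~2.1]{Dav26}.

\begin{prop}\label{prop:bounds}
There is a bounded critical subsolution $v\leqslant\min\{0,u_H^0\}$. For
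all $\lambda>0$ we have $u_G^\lambda\geqslant v$, and also
$u_G^\lambda\leqslant u_H^\lambda$ if $c(G)=c(H)$.
\end{prop}

\begin{proof}
Take subsolutions of $G(x,Du)=c+1/n$ that vanish at the origin. By (F1)
and (F3), a subsequence converges to a critical subsolution $v_0$, which
may be unbounded. Choose $k>0$ so that the open set $U:=\{|v_0-u_H^0|<k\}$
contains $\supp(V)$, and let
\[
 v_1:=\max\big\{u_H^0-k,\ \min\{v_0,\,u_H^0+k\}\big\}\in\Lipb.
\]
In $U$ we have $v_1=v_0$. At almost every point outside $U$ we have
$Dv_1=Du_H^0$, and so $G(x,Dv_1)=H(x,Du_H^0)\leqslant c(H)\leqslant c$.
Hence $v_1$ is a critical subsolution, and $v$ is obtained by subtracting
a large constant.

Both inequalities follow from (F2). Indeed, $v\leqslant0$ is a subsolution
of $(\mathrm{HJ}_G^\lambda)$, and if $c(G)=c(H)$ then $u_G^\lambda$ is a
subsolution of $(\mathrm{HJ}_H^\lambda)$, because $H\leqslant G$.
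\end{proof}

The next lemma converts a solution of \eqref{eq:star} into a sharp lower
bound.

\begin{lemma}\label{lem:barrier}
Let $w$ be a bounded critical subsolution for $F$. Assume that
$\eps,\delta>0$ and $\phi\in\Lipb$ satisfy
\[
 \delta(w-\eps)+F(x,D\phi)\leqslant c(F)\qquad\hbox{almost everywhere.}
\]
Then, for $0<\lambda\leqslant\delta$,
\[
 u_F^\lambda\geqslant w-\eps-\frac{2\lambda}{\delta}\|\phi-w\|_\infty
 \qquad\hbox{in $\R^d$.}
\]
\end{lemma}

\begin{proof}
Put $\theta:=\lambda/\delta\in(0,1]$ and
$z:=w-\eps+\theta\big(\phi-w-\|\phi-w\|_\infty\big)$, so that
\[
 w-\eps-2\theta\|\phi-w\|_\infty\leqslant z\leqslant w-\eps.
\]
By convexity, almost everywhere,
\[
 F(x,Dz)\leqslant(1-\theta)F(x,Dw)+\theta F(x,D\phi)
 \leqslant c(F)-\lambda(w-\eps)\leqslant c(F)-\lambda z.
\]
Thus $z$ is a bounded subsolution of \eqref{eq:disc}, and
$z\leqslant u_F^\lambda$ by (F2).
\end{proof}

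\begin{remark}\label{rem:periodic}
Lemma~\ref{lem:barrier} also proves \eqref{eq:periodic}. Let $u$ be a
periodic critical solution for $H$, which exists by \cite{LPV}. Comparison
with $u\pm\|u\|_\infty$ shows that the equi--Lipschitz periodic functions
$u_H^\lambda$ are uniformly bounded. Let $w$ be a uniform accumulation
point as $\lambda\to0^+$. It is a critical solution for $H$. Given
$\eps>0$, there is $\delta>0$ with $w-\eps\leqslant u_H^\delta$, and the
lemma applies with $\phi=u_H^\delta$. Hence
$\liminf_\lambda u_H^\lambda\geqslant w$. Each accumulation point therefore
lies above all the others, so there is only one.
\end{remark}

\section{Mather constraints and duality}\label{sec:duality}

For a continuous function $f$ on $\R^d$ that is bounded from below, we
consider the two constraints
\begin{gather}
 \int f\,d\mu\leqslant0\qquad\hbox{for all $\mu\in\Mis(G)$,}
 \tag{$\mathrm{Av}$}\label{eq:Av}\\
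 f\leqslant u_H^0\ \hbox{ in $\R^d$}\qquad\hbox{if $c(G)=c(H)$.}
 \tag{$\mathrm{Per}$}\label{eq:Per}
\end{gather}
The first is void when $\Mis(G)=\emptyset$, and the second when
$c(G)>c(H)$. The following proposition is the core of the proof.

\begin{prop}\label{prop:duality}
Let $f\in\Lipb$ satisfy \eqref{eq:Av} and \eqref{eq:Per}. For every
$\eps>0$ there are $\delta>0$ and $\phi\in\T$ such that
\[
 \delta(f-\eps)+G(x,D\phi)\leqslant c\qquad\hbox{in $\R^d$.}
\]
\end{prop}

\begin{proof}
It is enough to obtain the inequality with $2\eps$ in place of $\eps$. For
$t>0$ and $\varphi\in\T$, define
\[
 \Phi_{t,\varphi}(x,q):=f(x)-\eps+\langle D\varphi(x),q\rangle
 -t\big(L(x,q)+c\big).
\]
By \eqref{eq:Fenchel},
\begin{gather}
 \sup_q\Phi_{t,\varphi}(x,q)=f(x)-\eps+t\big(G(x,D\varphi(x)/t)-c\big),
 \label{eq:sup}\\
 \Phi_{t,\varphi}(x,q)\leqslant C-|q|\qquad
 \hbox{for some constant $C=C(t,\varphi)$.}\label{eq:decay}
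\end{gather}
If $\Phi_{t,\varphi}\leqslant\eps$ for some pair $(t,\varphi)$, then
\eqref{eq:sup} gives the conclusion with $\delta=1/t$ and $\phi=\varphi/t$.
We assume that there is no such pair and derive a contradiction.

Call $(t,\varphi)$ \emph{admissible} if $\Phi_{t,\varphi}\leqslant0$
outside a compact subset of $\R^d\times\R^d$. By \eqref{eq:decay}, it
suffices that $\Phi_{t,\varphi}(x,\cdot)\leqslant0$ for all large $|x|$.
Since $\Phi_{t,\varphi}$ is affine in $(t,\varphi)$, the admissible pairs
form a convex set. Adding a function in $C_c^1(\R^d)$ to $\varphi$
preserves admissibility.\smallskip

\emph{Step 1: every large $t$ belongs to an admissible pair.}
For all small $\lambda>0$,
\[
 f-\frac\eps2\leqslant u_H^\lambda+\frac{c-c(H)}{\lambda}
 \qquad\hbox{in $\R^d$.}
\]
If $c=c(H)$, this follows from \eqref{eq:Per} and \eqref{eq:periodic}. If
$c>c(H)$, it holds because the right-hand side tends uniformly to
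$+\infty$. Therefore, almost everywhere,
\[
 H(x,Du_H^\lambda)\leqslant c(H)-\lambda u_H^\lambda
 \leqslant c-\lambda(f-\eps/2),
\]
and Lemma~\ref{lem:smooth} provides $\psi\in\T$ with
$H(x,D\psi)\leqslant c-\lambda(f-\eps)$. Since $G=H$ outside $\supp(V)$,
formula \eqref{eq:sup} shows that $(1/\lambda,\psi/\lambda)$ is
admissible.\smallskip

\emph{Step 2: separation.}
Let $C_0$ be the Banach space of continuous functions on $\R^d\times\R^d$
that vanish at infinity. Consider its convex subsets
\begin{align*}
 A&:=\{g\in C_0:\ g\geqslant\Phi_{t,\varphi}
       \hbox{ for some admissible $(t,\varphi)$}\},\\
 B&:=\{h\in C_0:\ \sup h<\eps\}.
\end{align*}
The set $A$ is nonempty by Step~1, as it contains
$\max\{\Phi_{t,\varphi},0\}$ for each admissible pair. The set $B$ is open,
and it is disjoint from $A$ by our assumption. The Hahn--Banach and Riesz
theorems give a nonzero finite signed Borel measure $\tilde\mu$ on
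$\R^d\times\R^d$ such that
\[
 \int h\,d\tilde\mu\leqslant\int g\,d\tilde\mu
 \qquad\hbox{for all $h\in B$ and $g\in A$.}
\]
The left-hand side is thus bounded from above on the cone
$\{h\in C_0:h\leqslant0\}\subset B$, which forces $\tilde\mu\geqslant0$.
We normalize $\tilde\mu$ to be a probability measure. Taking the supremum
over $h\in B$, we find $\int g\,d\tilde\mu\geqslant\eps$ for all $g\in A$.
If $(t,\varphi)$ is admissible, the functions
$\max\{\Phi_{t,\varphi},-n\,e^{-|x|-|q|}\}$, $n\in\N$, belong to $A$ and
decrease to $\Phi_{t,\varphi}$. By monotone convergence,
\begin{equation}\label{eq:separation}
 \int\Phi_{t,\varphi}\,d\tilde\mu\geqslant\eps
 \qquad\hbox{for every admissible $(t,\varphi)$.}
\end{equation}

\emph{Step 3: $\tilde\mu$ is a Mather measure that violates \eqref{eq:Av}.}
Fix an admissible pair. By \eqref{eq:decay} and \eqref{eq:separation}, both
$\Phi_{t,\varphi}$ and $|q|$ are $\tilde\mu$--integrable, and hence so is
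$L$. For $\chi\in C_c^1(\R^d)$, inequality \eqref{eq:separation} applies to
$(t,\varphi+s\chi)$ for all $s\in\R$. This is possible only if
$\int\langle D\chi(x),q\rangle\,d\tilde\mu=0$. Given $\zeta\in\T$, take
$\chi(x)=\rho(x/n)\zeta(x)$, with $\rho\in C_c^1(\R^d)$ equal to one near
the origin. As $n\to\infty$, the gradients of these functions remain
uniformly bounded and converge pointwise to $D\zeta$. By dominated
convergence, $\tilde\mu$ is closed.

In view of Step~1, inequality \eqref{eq:separation} now reads
\[
 \int f\,d\mu\geqslant2\eps+t\int(L+c)\,d\tilde\mu
 \qquad\hbox{for all large $t$.}
\]
The last integral is nonnegative by Lemma~\ref{lem:action}\,(i), so it must
be zero. Hence $\mu\in\Mis(G)$ and $\int f\,d\mu\geqslant2\eps$, contrary
to \eqref{eq:Av}.
\end{proof}

\begin{cor}\label{cor:exist}
If $c(G)>c(H)$, then $\Mis(G)\neq\emptyset$.
\end{cor}

\begin{proof}
Otherwise both constraints are void. Proposition~\ref{prop:duality}, with
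$f\equiv1$ and $\eps=1/2$, then gives a bounded subsolution at the level
$c-\delta/2$, against the definition of $c$.
\end{proof}

\section{Selection for nonpositive potentials}\label{sec:selection}

We denote by $\sol_-$ the set of bounded critical subsolutions for $G$ that
satisfy \eqref{eq:Av} and \eqref{eq:Per}.

\begin{theorem}[Davini {\cite[Theorem~4.1]{Dav26}}]\label{thm:main}
Let $H$ satisfy {\rm(H1)--(H3)}, let $V\in C_c(\R^d)$ be nonpositive, and
let $G=H-V$. Then $\sol_-\neq\emptyset$, the function
\[
 u_G^0(x):=\sup_{w\in\sol_-}w(x)
\]
is finite on $\R^d$, and $u_G^\lambda\to u_G^0$ locally uniformly as
$\lambda\to0^+$. Moreover, $u_G^0$ is a Lipschitz solution of
$G(x,Du)=c(G)$ in $\R^d$, it is bounded from below, and it satisfies
\eqref{eq:Av}. When $c(G)=c(H)$, one also has $u_G^0\leqslant u_H^0$, so
that $u_G^0$ is a bounded element of $\sol_-$.
\end{theorem}

\subsection{Proof of the theorem}

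The function $v$ of Proposition~\ref{prop:bounds} belongs to $\sol_-$. For
any $w\in\sol_-$ and $\eps>0$, Proposition~\ref{prop:duality} with $f=w$
supplies the hypothesis of Lemma~\ref{lem:barrier}. Letting first
$\lambda$ and then $\eps$ tend to zero in that lemma, we obtain
\begin{equation}\label{eq:lower}
 \liminf_{\lambda\to0^+}\ \inf_{\R^d}\,(u_G^\lambda-w)\geqslant0
 \qquad\hbox{for every $w\in\sol_-$.}
\end{equation}

Now take any sequence $\lambda_n\to0^+$. The functions $u_G^{\lambda_n}$
are equi--Lipschitz and lie above $v$. Along a subsequence they therefore
converge locally uniformly to a limit $u\geqslant v$, which is either
Lipschitz or identically $+\infty$. In both cases $u$ satisfies
\eqref{eq:Av}, by Lemma~\ref{lem:action}\,(ii) and Fatou's lemma, and it
satisfies \eqref{eq:Per}, by Proposition~\ref{prop:bounds} and
\eqref{eq:periodic}. By Corollary~\ref{cor:exist}, at least one of these
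constraints is not void, so $u$ is finite. Hence
$\lambda_nu_G^{\lambda_n}\to0$ locally uniformly along the subsequence, and
$u$ is a critical solution by (F3).

For $k\in\N$, the function $\min\{u,v+k\}$ is a bounded critical
subsolution. It inherits \eqref{eq:Av} and \eqref{eq:Per} from $u$, and so
belongs to $\sol_-$. Letting $k\to\infty$ gives $u\leqslant u_G^0$, while
\eqref{eq:lower} gives $u\geqslant u_G^0$. Thus $u=u_G^0$, whatever the
sequence $(\lambda_n)$. This proves that the whole family converges, and
the remaining assertions are the properties of $u$ established above.
\qed

\subsection{Further properties of the limit}

When $c(G)=c(H)$ we may take $w=u_G^0$ in \eqref{eq:lower}. The convergence
is then uniform from below on all of $\R^d$, that is,
$\|(u_G^0-u_G^\lambda)^+\|_\infty\to0$.

When $c(G)>c(H)$ the limit is coercive \cite[Proposition~4.5]{Dav26}. This
complement to Theorem~\ref{thm:main} also follows from comparison alone.

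\begin{prop}
If $c(G)>c(H)$, there are $\sigma,C>0$ such that
$u_G^0(x)\geqslant\sigma|x|-C$ for all $x\in\R^d$.
\end{prop}

\begin{proof}
Put $\eta:=(c-c(H))/2$. By uniform continuity of $H$, there is $\sigma>0$
such that $H(x,Du_H^0(x)+p)\leqslant c-\eta$ for almost every $x$ and all
$|p|\leqslant\sigma$. Choose $k$ with $u_H^0+\sigma|x|-k<v$ on $\supp(V)$,
and for $m\in\N$ set
\[
 z_m(x):=u_H^0(x)+\sigma\min\{|x|,m\}-k.
\]
The open set $\{z_m>v\}$ does not meet $\supp(V)$, so
$G(x,Dz_m)\leqslant c-\eta$ almost everywhere in it. Since $v\leqslant0$,
it follows from (F1) that $\max\{v,z_m\}$ is a bounded subsolution of
$(\mathrm{HJ}_G^\lambda)$ as soon as $\lambda\|z_m\|_\infty\leqslant\eta$.
By (F2) and Theorem~\ref{thm:main}, $u_G^0\geqslant z_m$. Now let
$m\to\infty$.
\end{proof}

\end{document}
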